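\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Multi-parameter Burkholder inequalities]{Noncommutative Burkholder/Rosenthal inequalities in several parameters}
\author{Claude}
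\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L53, 46L52. Secondary: 60G42, 60G48}
\keywords{Noncommutative martingales, commuting filtrations, Burkholder/Rosenthal inequalities, Orlicz functions, $U$-statistics}

\begin{abstract}
We establish Burkholder/Rosenthal inequalities for noncommutative martingales with respect to $d$ commuting filtrations. The $\Phi$-moment of such a martingale is described by $3^d$ conditioned terms, for every Orlicz function with $1<p_\Phi\le q_\Phi<2$ or $2<p_\Phi\le q_\Phi<\infty$. The description holds for arbitrary commuting filtrations when $d\le3$, and it fails in general when $d\ge4$. For filtrations generated by tensor independent or free fields it holds for every $d$. The results for general filtrations are new also for power functions.
\end{abstract}

\maketitle

\section{Introduction}

Martingale inequalities in noncommutative $L_p$-spaces have been studied intensively since the work of Pisier and Xu \cite{PX}. Nearly all of this theory concerns a single filtration. Many natural objects carry several commuting filtrations at once: random fields, $U$-statistics, commuting squares of subfactors, and Fourier series on a group with several chains of subgroups. This paper determines the moments of martingales in that situation.

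The inequalities of Rosenthal \cite{Ros} and Burkholder \cite{Bu} compute the $p$-th moment of a martingale, $p\ge2$, from its conditional variances and from the moments of its individual differences. Junge and Xu \cite{JX,JX2} found the noncommutative version. For $2\le p<\infty$ it reads
\begin{equation}\label{JXeq}
\|x\|_p\simeq_p\max\Big\{\Big\|\Big(\sum_n\E_{n-1}|dx_n|^2\Big)^{\frac12}\Big\|_p,\ \Big\|\Big(\sum_n\E_{n-1}|dx_n^*|^2\Big)^{\frac12}\Big\|_p,\ \Big(\sum_n\|dx_n\|_p^p\Big)^{\frac1p}\Big\}.
\end{equation}
For $1<p<2$, the maximum is replaced by an infimum over decompositions of $x$ into a column, a row and a diagonal part. Randrianantoanina and Wu \cite{RW} extended both statements to the $\Phi$-moments $\tau[\Phi(|x|)]$, for Orlicz functions whose indices satisfy $2<p_\Phi\le q_\Phi<\infty$ or $1<p_\Phi\le q_\Phi<2$. See \cite{RWX} for the limiting cases in which an index equals $2$, and \cite{JOWZ} for recent work on the constants.

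In classical probability, iteration gives a Burkholder/Rosenthal inequality for any number of commuting filtrations, with one term for each subset of the parameters. We refer to \cite{We} for two-parameter martingales and to \cite{GLZ} for $U$-statistics. In the noncommutative case, several related results are available. Iterating the Khintchine inequality leads to the matrices of coefficients obtained by splitting the indices into rows and columns, an idea that goes back to Haagerup and Pisier \cite{HP}. Rosenthal type inequalities have been proved for free chaos \cite{JPX} and for matrix-valued $U$-statistics and polynomial chaos \cite{MW,BLNV}. Maximal inequalities in two parameters are studied in \cite{CGP}. We know of no version of \eqref{JXeq} for general commuting filtrations.

Each parameter can play the role of a column, a row or a diagonal index. One therefore expects a term for each partition $\alpha=(C,R,D)$ of $\{1,\dots,d\}$. If $R$ is empty, the term is an ordinary conditioned square function, with the parameters in $D$ summed outside the trace, and the same is true if $C$ is empty. The difficulty lies in the mixed terms, which have to be conditioned in the $C$-directions on one side and in the $R$-directions on the other.

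To describe them, take $d=2$ and write $\M_{m,n}$ for the intersection of the two filtrations at times $m$ and $n$. Let $u_m$ and $v_n$ be Junge's column and row maps \cite{Ju}, so that
\[
u_m(a)^*u_m(a')=\E^{(1)}_{m-1}(a^*a'),\qquad v_n(b)v_n(b')^*=\E^{(2)}_{n-1}(bb'^*).
\]
Commutation of the filtrations implies that
\[
ab\longmapsto u_m(a)v_n(b),\qquad a\in\M_{m,n-1},\quad b\in\M_{m-1,n},
\]
extends to a partial isometry on $L_2(\M_{m,n})$. We apply it to the $(m,n)$-th martingale difference and arrange the results in a matrix. The same construction gives a \emph{conditioned matrix} $J_\alpha(y)$ for every $d$, every $\alpha$ and every adapted family $y$. The map $J_\alpha$ is isometric on a subspace $K_\alpha$ of the adapted families in $L_2$ and vanishes on its orthogonal complement.

Write $\Delta x$ for the family of differences of a $d$-parameter martingale $x$ that vanishes on the coordinate hyperplanes. Our main results are the following, for \emph{arbitrary} commuting filtrations with $d\le3$.

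If $2<p_\Phi\le q_\Phi<\infty$, then
\begin{equation}\label{main1}
\tau\big[\Phi(|x|)\big]\simeq_{\Phi}\max_\alpha\ (\operatorname{Tr}\otimes\tau)\big[\Phi(|J_\alpha(\Delta x)|)\big].
\end{equation}

If $1<p_\Phi\le q_\Phi<2$, then
\begin{equation}\label{main2}
\tau\big[\Phi(|x|)\big]\simeq_{\Phi}\inf\Big\{\sum_\alpha(\operatorname{Tr}\otimes\tau)\big[\Phi(|J_\alpha(y^\alpha)|)\big]:\ \Delta x=\sum_\alpha y^\alpha,\ y^\alpha\in K_\alpha\Big\}.
\end{equation}

The restriction on $d$ is sharp. For $d\ge4$, both equivalences fail for $\Phi(t)=t^p$ in the corresponding range of $p$, already for matrix-valued martingales on a finite probability space. They hold for every $d$ under a splitting condition, which is automatic for $d\le3$ and is satisfied by tensor independent and free fields. The precise statements are Theorems~\ref{big}, \ref{small} and \ref{four}. The case $d=1$ is the theorem of \cite{RW}, which is one of the ingredients of our proof.

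The one-parameter inequality cannot simply be repeated. Once a martingale has been conditioned in one direction, it takes values in a Hilbert module on which the other filtrations need not act coordinatewise. We choose a Pimsner--Popa basis \cite{PP} of this module in which every vector has a birth time with respect to another filtration. The coordinates born at the current time then form a block diagonal matrix, which is controlled by terms with more diagonal parameters. The older coordinates can be conditioned a second time, and this produces $J_\alpha$. Such a basis always exists for one additional filtration, but need not exist for two. Since three parameters cannot contain two row and two column directions, this explains the threshold. The range below $2$ follows by convex duality, once the range of $J_\alpha$ is shown to be complemented. Our method does not reach the endpoint $p=1$, nor Orlicz functions whose indices lie on both sides of $2$.

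Section~2 fixes notation and lists the one-parameter results that we use. In Section~3 we construct the conditioned matrices and prove the two key estimates. Section~4 contains the main theorems and the counterexample. Section~5 treats independent fields and $U$-statistics, and Section~6 closes with remarks and open problems.

\section{Preliminaries}

\subsection{Orlicz functions and moments}
Let $\M$ be a von Neumann algebra with separable predual and a finite faithful normal trace $\tau$. We also use semifinite algebras $(\N,\nu)$, most often $B(\ell_2)\ot\M$ with the trace $\operatorname{Tr}\otimes\tau$. Matrices with countable sets of rows and columns are regarded as square matrices over $\M$ by adding zeros, and $e_{m,n}$ denotes a matrix unit. Maps on $\M$ act on matrices entry by entry. Our general reference is \cite{PX2}.

An Orlicz function is a continuous, increasing, convex function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$ and $\Phi(\infty)=\infty$. With $M(t)=\sup_{s>0}\Phi(ts)/\Phi(s)$, its indices are
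\[
p_\Phi=\lim_{t\to0}\frac{\log M(t)}{\log t},\qquad q_\Phi=\lim_{t\to\infty}\frac{\log M(t)}{\log t}.
\]
We always assume that $1<p_\Phi\le q_\Phi<\infty$. The complementary function $\Psi$ then satisfies $1/p_\Phi+1/q_\Psi=1/q_\Phi+1/p_\Psi=1$. The symbols $\lesssim$ and $\simeq$ involve constants that depend only on $\Phi$ and on the number of parameters.

For a measurable operator $z$ with singular value function $\mu(z)$, put
\[
\m(z)=\m_\Phi(z)=\nu\big[\Phi(|z|)\big]=\int_0^\infty\Phi(\mu_t(z))\,dt\in[0,\infty].
\]
The space $L_\Phi(\N)$ consists of the operators for which this is finite. The following facts are standard; see \cite{FK} and \cite[Section~2]{RW}. The functional $\m$ is convex and invariant under adjoints. It is not increased by multiplication with contractions or by trace preserving conditional expectations. Moreover, $\m(z+z')\lesssim\m(z)+\m(z')$.

If $(e_n)$ and $(f_n)$ are finite families of mutually orthogonal projections, then
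\begin{equation}\label{pinch}
\sum_n\m(e_nzf_n)=\m\Big(\sum_ne_nzf_n\Big)\le\m(z).
\end{equation}
The inequality follows by averaging $(\sum\pm e_n)z(\sum\pm f_n)$ over a common choice of signs. For $z'\in L_2(\N)$ we have
\begin{equation}\label{young}
\m_\Psi(z')=\sup\big\{\Re\nu(z^*z')-\m_\Phi(z):\ z\in L_2(\N)\cap L_\Phi(\N)\big\}.
\end{equation}
One inequality is Young's. For the other, let $z'=U|z'|$ be the polar decomposition and let $\psi$ be the right derivative of $\Psi$. Take $z=U\psi(|z'|)\chi_{[1/j,j]}(|z'|)$, use the identity $t\psi(t)=\Psi(t)+\Phi(\psi(t))$, and let $j\to\infty$. This is the reverse Young inequality used in \cite{RW}.

\begin{theorem}[{\cite[Theorem 2.1]{BC}}]\label{marc}
Let $1\le p_0<p_\Phi\le q_\Phi<p_1<\infty$. If a linear map $T$ is bounded from $L_{p_i}(\N_1)$ to $L_{p_i}(\N_2)$ for $i=0,1$, then $\m(Tz)\le C\m(z)$. The constant depends only on $\Phi$, $p_0$, $p_1$ and the two norms of $T$.
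\end{theorem}

\subsection{Noncommutative martingales}
We first collect the one-parameter results.

\begin{theorem}\label{one}
Let $\N_0\subset\dots\subset\N_N=\N$ be a filtration with trace preserving conditional expectations $\E_n$, and put $\Delta_n=\E_n-\E_{n-1}$. The constants below depend only on $p$ or $\Phi$.
\begin{enumerate}[{\rm(i)}]
\item {\rm(Stein inequality, \cite{PX})} For $1<p<\infty$,
\[
\Big\|\sum_ne_{n,1}\otimes\E_nz_n\Big\|_p\le C_p\Big\|\sum_ne_{n,1}\otimes z_n\Big\|_p .
\]
\item {\rm(Dual Doob inequality, \cite{Ju})} For $1\le p<\infty$ and $a_n\ge0$, we have $\|\sum\E_na_n\|_p\le C_p\|\sum a_n\|_p$.
\item {\rm(\cite{PX,JX})} For $2\le p<\infty$, the maps that send $z$ to $\sum e_{n,1}\otimes\Delta_nz$, to $\sum e_{1,n}\otimes\Delta_nz$ and to $\sum e_{n,n}\otimes\Delta_nz$ are bounded on $L_p$.
\item {\rm(\cite{BC}, \cite[Corollary 3.3]{DR})} If $p_\Phi>2$, $z\in L_\Phi(\N)$ and $\E_0z=0$, then
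\[
\m(z)\lesssim\m\Big(\sum_ne_{n,1}\otimes\Delta_nz\Big)+\m\Big(\sum_ne_{1,n}\otimes\Delta_nz\Big).
\]
\item {\rm(\cite[Section 4]{RW})} Under the assumptions of {\rm(iv)},
\[
\m(z)\lesssim\m\Big(\Big(\sum_n\E_{n-1}|\Delta_nz|^2\Big)^{\frac12}\Big)+\m\Big(\Big(\sum_n\E_{n-1}|\Delta_nz^*|^2\Big)^{\frac12}\Big)+\sum_n\m(\Delta_nz).
\]
\end{enumerate}
\end{theorem}

We use (i) in the following form. Suppose that each row of a matrix over $\M$ is labelled by an integer $n$. Applying $\E_n$ to the rows with label $n$ is then a bounded operation on $L_p(B(\ell_2)\ot\M)$ for $1<p<\infty$. The same holds for columns. We also need the triangular truncation. If both rows and columns are labelled by integers, we may keep only the entries whose row label is smaller (or larger) than their column label. This operation is bounded on the same spaces, with a constant depending only on $p$; see \cite[Section~8]{PX2}.

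Now fix $d$ filtrations
\[
\M^{(i)}_0\subset\M^{(i)}_1\subset\dots\subset\M^{(i)}_N=\M,\qquad i\in[d]=\{1,\dots,d\}.
\]
We assume that their conditional expectations $\E^{(i)}_n$ all commute. No estimate will depend on $N$. For $I\subset[d]$ and $s\in\{0,\dots,N\}^I$, the product $\E^I_s=\prod_{i\in I}\E^{(i)}_{s_i}$ is the conditional expectation onto $\M^I_s=\bigcap_{i\in I}\M^{(i)}_{s_i}$. We write $\M_t=\M^{[d]}_t$. Multi-indices are ordered coordinatewise, and $s-1$ is obtained by subtracting $1$ from every coordinate. The letter $N$ also denotes the multi-index whose coordinates all equal $N$.

For $t\in\{1,\dots,N\}^d$, put
\[
\Delta_t=\prod_{i=1}^d\big(\E^{(i)}_{t_i}-\E^{(i)}_{t_i-1}\big),\qquad \Delta x=(\Delta_tx)_t .
\]
We identify a martingale with its final value $x$. It is \emph{centered} if $\E^{(i)}_0x=0$ for all $i$, in which case $x=\sum_t\Delta_tx$. Restricting to centered martingales loses nothing. Indeed, expanding $\prod_i\big(\E^{(i)}_0+(\mathrm{id}-\E^{(i)}_0)\big)x$ writes any $x$ as a sum of $2^d$ martingales, each centered in its own set of parameters, and $\m(x)$ is equivalent to the sum of their moments.

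The Hilbert space of \emph{adapted families} is
\[
\HH=\bigoplus_{t\in\{1,\dots,N\}^d}L_2(\M_t).
\]

\subsection{Orthonormal bases}
Let $\B\subset\A$ be von Neumann subalgebras of $\M$. A sequence $(\xi_k)$ in $L_2(\A)$ is \emph{orthonormal over $\B$} if $\E_\B(\xi_k^*\xi_l)=\delta_{kl}q_k$, where the $q_k$ are projections. It is a \emph{right basis of $\A$ over $\B$} if, in addition, the spaces $\xi_k\B$ span a dense subspace of $L_2(\A)$. Every orthonormal sequence can be completed to a right basis; see \cite{PP} and \cite[Chapter 8]{AP}.

Given a right basis, put $c_k(y)=\E_\B(\xi_k^*y)$, and let $u(y)$ be the column with entries $c_k(y)$. The \emph{coefficient map} $u$ is a right $\B$-linear unitary from $L_2(\A)$ onto $\bigoplus_kq_kL_2(\B)$, and
\begin{equation}\label{u}
u(y)^*u(y')=\E_\B(y^*y').
\end{equation}
A change of basis multiplies $u$ on the left by a partial isometry in $B(\ell_2)\ot\B$ whose initial projection is $\operatorname{diag}(q_k)$. The adjoint of a right basis is called a \emph{left basis}. Its coefficient map $v(y)=u(y^*)^*$ takes values in rows, is left $\B$-linear, and satisfies $v(y)v(y')^*=\E_\B(yy'^*)$. The use of such maps to linearize conditioned norms is due to Junge \cite{Ju}.

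\begin{lemma}\label{basis}
Let $\B\subset\A$ be two of the algebras $\M_t$, $t\in\{0,\dots,N\}^d$, and let $i\in[d]$. There are a right basis $(\xi_k)$ of $\A$ over $\B$ and integers $0\le\beta(k)\le N$ such that, for every $n$, the vectors with $\beta(k)\le n$ form a right basis of $\A\cap\M^{(i)}_n$ over $\B\cap\M^{(i)}_n$. For such a basis and $y\in L_2(\A)$,
\begin{equation}\label{coef}
c_k(\E^{(i)}_ny)=\begin{cases}\E^{(i)}_nc_k(y)&\text{if }\beta(k)\le n,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Put $\A_n=\A\cap\M^{(i)}_n$ and $\B_n=\B\cap\M^{(i)}_n$. Since $\E_\B$ commutes with $\E^{(i)}_n$, its restriction to $\A_n$ is the conditional expectation onto $\B_n$. A right basis of $\A_{n-1}$ over $\B_{n-1}$ is therefore orthonormal over $\B_n$, and can be completed to a right basis of $\A_n$ over $\B_n$. Start at $n=0$, and give the label $n$ to the vectors added at step $n$.

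If $\beta(k)\le n$, then
\[
\E_\B(\xi_k^*\E^{(i)}_ny)=\E_\B\E^{(i)}_n(\xi_k^*y)=\E^{(i)}_nc_k(y).
\]
The remaining coefficients vanish because $\E^{(i)}_ny\in L_2(\A_n)$.
\end{proof}

\section{Conditioned matrices and some key inequalities}

In this section, $\alpha=(C,R,D)$ is an ordered partition of $[d]$ into three possibly empty sets. We decompose a multi-index accordingly as $t=(s,r,w)$, and write $\M_{s,r,w}=\M_t$. A multi-index over the empty set takes exactly one value. The unconditioned matrix of $y\in\HH$ is
\[
Y_\alpha(y)=\sum_{t=(s,r,w)}e_{s,r}\otimes e_{w,w}\otimes y_t .
\]
For $i\in C\cup R$, we denote by $\alpha(i)$ the partition obtained by moving $i$ to $D$.

Let $u_{s,w}$ be the coefficient map of a right basis of $\M_{s,N,w}$ over $\M_{s-1,N,w}$. Let $v_{r,w}$ be the coefficient map of a left basis of $\M_{N,r,w}$ over $\M_{N,r-1,w}$. When $C$ or $R$ is empty, the corresponding inclusion is trivial and we use the basis $\{1\}$.

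Let $K_t\subset L_2(\M_t)$ be the closed span of the products $ab$ with $a\in\M_{s,r-1,w}$ and $b\in\M_{s-1,r,w}$. Consider two such products $ab$ and $a'b'$. We have $b'b^*\in\M^C_{s-1}$, and commutation gives $\E^C_{s-1}(a^*a')\in\M^R_{r-1}$. Hence
\begin{align*}
\tau\big((ab)^*a'b'\big)&=\tau\big(\E^C_{s-1}(a^*a')\,b'b^*\big)=\tau\big(\E^C_{s-1}(a^*a')\,\E^R_{r-1}(b'b^*)\big)\\
&=(\operatorname{Tr}\otimes\tau)\Big(\big(u_{s,w}(a)v_{r,w}(b)\big)^*u_{s,w}(a')v_{r,w}(b')\Big).
\end{align*}
Thus $J_t(ab)=u_{s,w}(a)v_{r,w}(b)$ extends to an isometry on $K_t$. We set $J_t=0$ on the orthogonal complement of $K_t$.

\begin{definition}
The \emph{conditioned matrix} of $y\in\HH$ is
\[
J_\alpha(y)=\sum_{t=(s,r,w)}e_{s,r}\otimes e_{w,w}\otimes J_t(y_t).
\]
The map $J_\alpha:\HH\to L_2(B(\ell_2)\ot\M)$ is a partial isometry with initial space $K_\alpha=\bigoplus_tK_t$.
\end{definition}

Changing the bases multiplies $J_\alpha(y)$ on both sides by block diagonal partial isometries. Its singular values are therefore independent of all choices. With adjoint bases, we have $J_{(C,R,D)}(y)^*=J_{(R,C,D)}(y^*)$. If $R$ is empty, then $K_\alpha=\HH$ and
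\[
\m(J_\alpha y)=\sum_w\m\Big(\Big(\sum_s\E^C_{s-1}|y_{s,w}|^2\Big)^{1/2}\Big).
\]
In particular, for $d=1$ we recover the three terms of \eqref{JXeq}.

\begin{definition}
The partition $\alpha$ is \emph{right split} if, for all $s$ and $w$, there are a right basis $(\xi_k)$ of $\M_{s,N,w}$ over $\M_{s-1,N,w}$ and \emph{birth times} $\beta(k)\in\{0,\dots,N\}^R$ with the following property. For every $r\in\{0,\dots,N\}^R$, the vectors with $\beta(k)\le r$ form a right basis of $\M_{s,r,w}$ over $\M_{s-1,r,w}$.

We say that $\alpha$ is \emph{split} if $(C,R,D)$ or $(R,C,D)$ is right split. The filtrations are \emph{split} if all partitions are split.
\end{definition}

\begin{lemma}\label{three}
Any $d\le3$ commuting filtrations are split.
\end{lemma}

\begin{proof}
By Lemma~\ref{basis}, $\alpha$ is right split whenever $|R|\le1$. If $d\le3$, one of $C$ and $R$ has at most one element.
\end{proof}

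For right split partitions, $J_\alpha$ has a simple expression in coordinates.

\begin{lemma}\label{formula}
Let $\alpha$ be right split, and define $u_{s,w}$ by a basis with birth times. Let $t=(s,r,w)$ and $y\in L_2(\M_t)$.
\begin{enumerate}[{\rm(i)}]
\item The coefficient $c_k(y)$ belongs to $q_kL_2(\M_{s-1,r,w})$, and it vanishes unless $\beta(k)\le r$. Every square summable sequence with these properties arises from some $y$.
\item The $k$-th row of $J_t(y)$ is $v_{r,w}(c_k(y))$ if $\beta(k)\le r-1$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) restates that the vectors with $\beta(k)\le r$ form a right basis of $\M_{s,r,w}$ over $\M_{s-1,r,w}$.

Let $a\in\M_{s,r-1,w}$ and $b\in\M_{s-1,r,w}$. Then $c_k(ab)=c_k(a)b$. Here $c_k(a)\in\M_{s-1,r-1,w}$, and $c_k(a)=0$ unless $\beta(k)\le r-1$. Conversely, if $\beta(k)\le r-1$, then $\xi_k\in L_2(\M_{s,r-1,w})$, so $\xi_kb\in K_t$. It follows that $K_t$ consists exactly of those $y$ whose coefficients vanish unless $\beta(k)\le r-1$.

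The left module property gives $v_{r,w}(c_k(ab))=c_k(a)v_{r,w}(b)$, which is (ii) for $y=ab$. Both sides of (ii) are continuous on $L_2$ and vanish on $K_t^\perp$. Hence they agree everywhere.
\end{proof}

The next lemma describes the effect of conditioning on one side.

\begin{lemma}\label{positive}
Assume that $p_\Phi>2$, and let $I\subset[d]$. Let $a_s$, $s\in\{1,\dots,N\}^I$, be positive elements of $L_1(B(\ell_2)\ot\M)$. Then
\begin{equation}\label{uncond}
\m\Big(\Big(\sum_s\E^I_{s-1}a_s\Big)^{\frac12}\Big)\lesssim\m\Big(\Big(\sum_sa_s\Big)^{\frac12}\Big).
\end{equation}
If the entries of each $a_s$ belong to $L_1(\M^I_s)$, then also
\begin{equation}\label{cond}
\m\Big(\Big(\sum_sa_s\Big)^{\frac12}\Big)\lesssim\m\Big(\Big(\sum_s\E^I_{s-1}a_s\Big)^{\frac12}\Big)+\sum_{i\in I}\sum_{n=1}^N\m\Big(\Big(\sum_{s:\,s_i=n}a_s\Big)^{\frac12}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $I=\{i\}$. Let $u_n$ be the coefficient map of a right basis of $\M$ over $\M^{(i)}_{n-1}$. Consider the linear map
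\[
\sum_ne_{n,1}\otimes z_n\longmapsto\sum_ne_{n,1}\otimes u_n(z_n),
\]
extended by zero on the other columns. By \eqref{u}, the square of the modulus of the image is $\sum_n\E^{(i)}_{n-1}(z_n^*z_n)$. The map is thus bounded on $L_p$ for $2\le p<\infty$, by Theorem~\ref{one}(ii). Theorem~\ref{marc}, applied with $z_n=a_n^{1/2}$, gives \eqref{uncond}. For general $I$, insert the conditional expectations one parameter at a time.

For \eqref{cond}, we may assume that the right side is finite. Again let $I=\{i\}$. With independent signs $\varepsilon_n$, put
\[
z=\sum_n\varepsilon_n\otimes e_{n,1}\otimes a_n^{1/2}.
\]
The summands are martingale differences for the filtration generated by $\varepsilon_1,\dots,\varepsilon_n$ and the matrices over $\M^{(i)}_n$. The modulus of $z$ is $(\sum a_n)^{1/2}$. Its conditioned column and row square functions are
\[
\Big(\sum_n\E^{(i)}_{n-1}a_n\Big)^{1/2}\qquad\text{and}\qquad\sum_ne_{n,n}\otimes\big(\E^{(i)}_{n-1}a_n\big)^{1/2}.
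\]
By \eqref{uncond}, the moment of the second one is at most a constant times $\sum\m(a_n^{1/2})$. Theorem~\ref{one}(v) now gives \eqref{cond}.

In general, suppose that the parameters in $I'\subset I$ have already been conditioned, and let $i\in I\setminus I'$. Put
\[
b_n=\sum_{s:\,s_i=n}\E^{I'}_{s|_{I'}-1}a_s .
\]
Since the filtrations commute, the entries of $b_n$ belong to $L_1(\M^{(i)}_n)$. The one-parameter case applies to $(b_n)$ and conditions the parameter $i$, at the cost of the term $\sum_n\m(b_n^{1/2})$. By \eqref{uncond}, this cost is dominated by the last term of \eqref{cond}.
\end{proof}

We come to the first key estimate.

\begin{proposition}\label{key}
Assume that $p_\Phi>2$ and that $\alpha$ is split. For every $y\in\HH$,
\[
\m(J_\alpha y)\lesssim\m(Y_\alpha y)\lesssim\m(J_\alpha y)+\sum_{i\in C\cup R}\m(Y_{\alpha(i)}y).
\]
\end{proposition}

\begin{proof}
Taking adjoints if necessary, we may assume that $\alpha$ is right split. All the matrices are block diagonal in $w$, so their moments are sums over $w$. We fix $w$ and omit it from the notation. Put
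\[
Y=Y_\alpha y,\qquad J=J_\alpha y,\qquad \delta=\sum_{i\in C\cup R}\m(Y_{\alpha(i)}y).
\]

\smallskip\noindent Step 1. \emph{Conditioning in the $C$-directions.} Let $Y_s=\sum_re_{s,r}\otimes y_{s,r}$, so that $Y^*Y=\sum_sY_s^*Y_s$. Define
\[
W=\sum_{s,r}e_{s,r}\otimes u_s(y_{s,r}).
\]
By \eqref{u}, we have $W^*W=\sum_s\E^C_{s-1}(Y_s^*Y_s)$. Apply Lemma~\ref{positive} with $a_s=Y_s^*Y_s$. The error term in \eqref{cond} that belongs to $i\in C$ is exactly $\m(Y_{\alpha(i)}y)$. Therefore
\begin{equation}\label{step1}
\m(W)\lesssim\m(Y)\lesssim\m(W)+\delta .
\end{equation}
For $j\in R$, let $f^j_n$ be the projection onto the columns with $r_j=n$. The first inequality in \eqref{step1}, applied to each $Yf^j_n$, gives
\begin{equation}\label{cols}
\sum_n\m(Wf^j_n)\lesssim\sum_n\m(Yf^j_n)=\m(Y_{\alpha(j)}y)\le\delta .
\end{equation}

\smallskip\noindent Step 2. \emph{Removing the coordinates born at the current time.} The rows of $W$ are indexed by pairs $(s,k)$, and each row has a birth time $\beta(s,k)$. For $j\in R$, let $e^j_n$ be the projection onto the rows with $\beta_j=n$, and put
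\[
\Pi_j(z)=\sum_{n=1}^Ne^j_nzf^j_n .
\]
This map keeps the entries with $\beta_j=r_j$ and deletes the others. The maps $\Pi_j$ commute with each other and with right multiplication by the projections $f^{j'}_n$. By \eqref{pinch}, they do not increase $\m$. Let
\[
Z=\prod_{j\in R}(\mathrm{id}-\Pi_j)\,W .
\]
By Lemma~\ref{formula}(i), the entries of $W$ vanish unless $\beta\le r$. Thus $Z$ retains precisely the entries with $\beta\le r-1$.

From \eqref{pinch} and \eqref{cols}, we obtain
\[
\m(\Pi_jW)=\sum_n\m(e^j_nWf^j_n)\le\sum_n\m(Wf^j_n)\lesssim\delta .
\]
Now $W-Z$ is a signed sum of nonempty products of the $\Pi_j$ applied to $W$. Hence $\m(W-Z)\lesssim\delta$, and
\begin{equation}\label{step2}
\m(Z)\lesssim\m(W)\lesssim\m(Z)+\delta .
\end{equation}
Moreover, $Zf^j_n=\prod_{j'}(\mathrm{id}-\Pi_{j'})(Wf^j_n)$. So \eqref{cols} gives
\begin{equation}\label{colsZ}
\sum_n\m(Zf^j_n)\lesssim\delta,\qquad j\in R.
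\end{equation}

\smallskip\noindent Step 3. \emph{Conditioning in the $R$-directions.} Let $Z_r$ be the $r$-th column of $Z$. Its entries lie in $L_2(\M^R_r)$, by Lemma~\ref{formula}(i). By Lemma~\ref{formula}(ii),
\[
ZZ^*=\sum_rZ_rZ_r^*,\qquad JJ^*=\sum_r\E^R_{r-1}(Z_rZ_r^*).
\]
Apply Lemma~\ref{positive} with $I=R$ and $a_r=Z_rZ_r^*$. The error terms are the sums in \eqref{colsZ}, so
\[
\m(J)\lesssim\m(Z)\lesssim\m(J)+\delta .
\]
Together with \eqref{step1} and \eqref{step2}, this proves the proposition.
\end{proof}

The second key estimate will allow us to pass to the dual range.

\begin{proposition}\label{projection}
Let $\alpha$ be split, and let $P_\alpha=J_\alpha J_\alpha^*$ be the orthogonal projection onto the range of $J_\alpha$. Then $P_\alpha$ is bounded on $L_p(B(\ell_2)\ot\M)$ for $1<p<\infty$, with a norm depending only on $p$ and $d$. Consequently, $\m(P_\alpha z)\lesssim\m(z)$.
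\end{proposition}

\begin{proof}
We may assume that $\alpha$ is right split. Compressing to the relevant rows and columns and deleting the blocks with two different values of $w$ are contractions on $L_p$. So is applying $\E^D_w$ to the block $w$. We may therefore fix $w$ and work in $\M^D_w$. Rows are now indexed by $(s,k)$, and columns by $(r,l)$, where $l$ indexes the left basis that defines $v_r$.

Let $V$ be the space of $L_2$-matrices of the form
\[
\Gamma(c)=\big[v_r(c_{s,k,r})\big]_{(s,k),r},\qquad c_{s,k,r}\in L_2(\M_{N,r,w}).
\]
The map $\Gamma$ is unitary from the space of square summable families $c$ onto $V$. The orthogonal projection onto $V$ applies $\E^R_{r-1}$ to the column $(r,l)$, and then multiplies this column on the right by the projection attached to the $l$-th basis vector. It is bounded on $L_p$ by $|R|$ applications of the Stein inequality.

By Lemma~\ref{formula}, the range of $J_\alpha$ is the range of the product of the following two commuting orthogonal projections on $V$:
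\[
c_{s,k,r}\longmapsto\E^C_{s-1}c_{s,k,r},\qquad c_{s,k,r}\longmapsto 1_{\{\beta(s,k)\le r-1\}}\,q_{s,k}\,c_{s,k,r}.
\]
They commute because $q_{s,k}\in\M^C_{s-1}$. It remains to bound each of them for the norm $\|\Gamma(c)\|_p$.

If $\beta(s,k)\le r-1$, then $q_{s,k}\in\M_{N,r-1,w}$, so that $v_r(q_{s,k}c)=q_{s,k}v_r(c)$. The second map therefore consists of $|R|$ triangular truncations, followed by left multiplication with a projection. It is bounded.

The first map is the product over $i\in C$ of the maps $c_{s,k,r}\mapsto\E^{(i)}_{s_i-1}c_{s,k,r}$, and we bound these separately. Observe that
\[
\Gamma(c)\Gamma(c)^*=\Big[\sum_r\E^R_{r-1}\big(c_{s,k,r}c_{s',k',r}^*\big)\Big]_{(s,k),(s',k')} .
\]
Hence $\|\Gamma(c)\|_p$ does not depend on the left bases, and we are free to choose them differently for each $i$. Take the adjoints of the bases provided by Lemma~\ref{basis} for the $i$-th filtration, with labels $\beta'(r,l)$. By \eqref{coef}, the $i$-th map then applies $\E^{(i)}_{s_i-1}$ to the row $(s,k)$ and deletes the entries with $\beta'(r,l)>s_i-1$. This is a Stein projection followed by a triangular truncation, so it is bounded.

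The last assertion follows from Theorem~\ref{marc}.
\end{proof}

\section{$\Phi$-moment Burkholder inequalities in several parameters}

In the next two theorems, $\alpha$ runs over all $3^d$ ordered partitions of $[d]$. By Lemma~\ref{three}, the assumption on the filtrations is always satisfied when $d\le3$.

\begin{theorem}\label{big}
Let $2<p_\Phi\le q_\Phi<\infty$, and assume that the filtrations are split. For every centered $x\in L_\Phi(\M)$,
\[
\tau\big[\Phi(|x|)\big]\simeq\max_\alpha\m\big(J_\alpha(\Delta x)\big).
\]
The constants depend only on $\Phi$ and $d$.
\end{theorem}

\begin{proof}
The map $x\mapsto Y_\alpha(\Delta x)$ is a composition of $d$ maps of the types listed in Theorem~\ref{one}(iii), each acting on a matrix algebra over $\M$. It is therefore bounded on $L_p$ for $2\le p<\infty$. Theorem~\ref{marc} and Proposition~\ref{key} give
\begin{equation}\label{lower}
\m\big(J_\alpha(\Delta x)\big)\lesssim\m\big(Y_\alpha(\Delta x)\big)\lesssim\m(x).
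\end{equation}
This holds whether or not $x$ is centered.

For the converse, we prove a statement about arbitrary adapted families that will be needed again. For $y\in\HH$, put $Sy=\sum_t\Delta_ty_t$. We claim that
\begin{equation}\label{upper}
\m(Sy)\lesssim\sum_\alpha\m(J_\alpha y).
\end{equation}
Since $S(\Delta x)=x$ for centered $x$, this will complete the proof.

We may assume that the right side of \eqref{upper} is finite. The term with $D=[d]$ equals $\sum_t\m(y_t)$, so $Sy\in L_\Phi(\M)$. The element $Sy$ is centered, and its differences are the $\Delta_ty_t$. Apply Theorem~\ref{one}(iv) to each parameter in turn, in the successive matrix algebras. We obtain
\[
\m(Sy)\lesssim\sum_{C\sqcup R=[d]}\m\Big(Y_{(C,R,\emptyset)}\big((\Delta_ty_t)_t\big)\Big).
\]
By the Stein inequality in each parameter, the map that applies $\Delta_{(s,r)}$ to the entry $(s,r)$ of a matrix is bounded on $L_p$ for $1<p<\infty$. Theorem~\ref{marc} then yields
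\[
\m(Sy)\lesssim\sum_{C\sqcup R=[d]}\m\big(Y_{(C,R,\emptyset)}y\big).
\]

It remains to show that $\m(Y_\alpha y)\lesssim\sum_{\alpha'}\m(J_{\alpha'}y)$ for every $\alpha$. We use induction on $|C|+|R|$. If this number is zero, then $Y_\alpha=J_\alpha$. The inductive step is the second inequality of Proposition~\ref{key}.
\end{proof}

Below $2$, we state the result on the dense subspace $L_2(\M)$ of $L_\Phi(\M)$, where all the conditioned matrices are defined without passing to completions.

\begin{theorem}\label{small}
Let $1<p_\Phi\le q_\Phi<2$, and assume that the filtrations are split. For every centered $x\in L_2(\M)$,
\[
\tau\big[\Phi(|x|)\big]\simeq\inf\Big\{\sum_\alpha\m(J_\alpha y^\alpha):\ \Delta x=\sum_\alpha y^\alpha,\ y^\alpha\in K_\alpha\Big\}.
\]
The constants depend only on $\Phi$ and $d$.
\end{theorem}

\begin{proof}
We first bound $\m(x)$ by the infimum. By \eqref{lower} for power functions, the map $T_\alpha x=J_\alpha(\Delta x)$ is bounded on $L_q$ for $2<q<\infty$. It is also a contraction on $L_2$. Its adjoint $T_\alpha^*=SJ_\alpha^*$ is thus bounded on $L_p$ for $1<p\le2$, and Theorem~\ref{marc} gives $\m(T_\alpha^*z)\lesssim\m(z)$.

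If $y^\alpha\in K_\alpha$, then $Sy^\alpha=T_\alpha^*J_\alpha y^\alpha$. Any admissible decomposition therefore satisfies
\[
\m(x)=\m\Big(\sum_\alpha Sy^\alpha\Big)\lesssim\sum_\alpha\m(J_\alpha y^\alpha).
\]

For the converse, regard $\HH$ as a real Hilbert space. Put $F_\alpha(y)=\m_\Phi(J_\alpha y)$ for $y\in K_\alpha$, and $F_\alpha(y)=\infty$ otherwise. Let
\[
F(y)=\inf\Big\{\sum_\alpha F_\alpha(y^\alpha):\ y=\sum_\alpha y^\alpha\Big\}.
\]
The function $F$ is convex, and $0\le F(y)\le\sum_t\m_\Phi(y_t)$. The last sum is bounded on bounded subsets of $\HH$, because $\tau$ is finite and $\Phi(t)\le C(1+t^2)$. Hence $F$ is continuous and equals its Fenchel biconjugate. Moreover, $F^*=\sum_\alpha F_\alpha^*$.

By Proposition~\ref{projection}, there is a constant $A$ such that $\m_\Phi(P_\alpha z)\le A\m_\Phi(z)$ for all $\alpha$. Let $h\in\HH$. In the supremum that defines $F_\alpha^*(h)$, take $y=J_\alpha^*z$ with $z\in L_2\cap L_\Phi$. Then $y\in K_\alpha$ and $J_\alpha y=P_\alpha z$. By \eqref{young},
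\[
F_\alpha^*(h)\ge\sup_z\big\{\Re\langle z,J_\alpha h\rangle-A\m_\Phi(z)\big\}=A\,\m_\Psi(A^{-1}J_\alpha h).
\]
Since $2<p_\Psi\le q_\Psi<\infty$, we may apply \eqref{upper} to $\Psi$. It gives $F^*(h)\ge c\,\m_\Psi(Sh)$, with $c>0$ depending only on $\Phi$ and $d$.

Finally, $\langle\Delta x,h\rangle=\langle x,Sh\rangle$. By Young's inequality,
\begin{align*}
F(\Delta x)&=\sup_h\big\{\Re\langle\Delta x,h\rangle-F^*(h)\big\}\\
&\le\sup_h\big\{\Re\langle x,Sh\rangle-c\,\m_\Psi(Sh)\big\}\le c\,\m_\Phi(c^{-1}x)\lesssim\m_\Phi(x).
\end{align*}
This is the required estimate.
\end{proof}

\begin{remark}
The pieces $y^\alpha$ are adapted families. For $d=1$, applying $\Delta_n$ to them produces martingale differences and increases the three terms by at most a constant factor. This recovers the formulation in \cite{RW}.
\end{remark}

We now show that the assumption on the filtrations cannot be removed when there are more than three of them.

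\begin{theorem}\label{four}
Let $d\ge4$. For every $n$, there are $d$ commuting filtrations on a finite probability space and a centered martingale $x$ with values in the $n\times n$ matrices such that $\|x\|_p=n$ for all $p$, and
\begin{align*}
\max_\alpha\|J_\alpha(\Delta x)\|_p&\le n^{\frac12+\frac1p}&&\text{for }2<p<\infty,\\
\sum_\alpha\|J_\alpha y^\alpha\|_p&\ge n^{\frac12+\frac1p}&&\text{for }1<p<2,
\end{align*}
whenever $\Delta x=\sum_\alpha y^\alpha$ with $y^\alpha\in K_\alpha$. Thus Theorems~\ref{big} and~\ref{small} both fail for general commuting filtrations.
\end{theorem}

\begin{proof}
Let $d=4$. Take independent signs $\varepsilon_1,\dots,\varepsilon_n,\varepsilon'_1,\dots,\varepsilon'_n$, and put $\chi_{a,b}=\varepsilon_a\varepsilon'_b$. For $0\le m\le n$, let $G^{(1)}_m,\dots,G^{(4)}_m$ be the groups of characters generated by the $\chi_{a,b}$ with
\[
a\le m,\qquad a\ge n+1-m,\qquad b\le m,\qquad b\ge n+1-m,
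\]
respectively. Let $\M^{(i)}_m$ be the algebra of matrix-valued functions with spectrum in $G^{(i)}_m$. We equip it with the expectation of the usual matrix trace. The four filtrations have the same last algebra. They commute because each conditional expectation either fixes or annihilates a given character.

Define
\[
x=\sum_{a,b=1}^n\chi_{a,b}\,e_{a,b}.
\]
At every point, $x$ has rank one and norm $n$, so $\|x\|_p=n$. The summand $\chi_{a,b}e_{a,b}$ is the martingale difference of $x$ at
\[
t=(a,\ n+1-a,\ b,\ n+1-b),
\]
and all other differences vanish.

Choose bases consisting of characters that represent cosets. For any $\alpha$, the space $K_t$ is spanned by characters with matrix coefficients. Hence $J_t(\chi_{a,b}e_{a,b})=J_t(\chi_{a,b})\otimes e_{a,b}$, where $J_t(\chi_{a,b})$ is either zero or of operator norm one.

Consider first $\alpha_0=(\{1,2\},\{3,4\},\emptyset)$. Every character in $G^{(i)}_m$ is a product of an even number of signs. A character occurring in $\M_{s,r-1}$ can involve none of the signs $\varepsilon$ except $\varepsilon_a$. It can involve none of the signs $\varepsilon'$ at all, since their indices would have to be both smaller and larger than $b$. It is therefore trivial. By symmetry, the same holds for $\M_{s-1,r}$. So $K_t$ consists of constant matrices, and $J_{\alpha_0}(\Delta x)=0$.

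Now let $\alpha\ne\alpha_0$. View $J=J_\alpha(\Delta x)$ as a block matrix with rows $(s,w,a)$ and columns $(r,w,b)$. Each row and each column contains at most $n$ nonzero blocks, all of norm at most one. If $\{3,4\}\not\subset R$, the row index determines both $a$ and $b$, so each row has at most one nonzero block. If $\{1,2\}\not\subset C$, the same is true of each column. At least one of these cases occurs. Thus $J^*J$ or $JJ^*$ is block diagonal, and $\|J\|_\infty\le\sqrt n$. Since $\|J\|_2\le\|x\|_2=n$, we get
\[
\|J\|_p\le\|J\|_2^{2/p}\|J\|_\infty^{1-2/p}\le n^{\frac12+\frac1p},\qquad 2<p<\infty .
\]

If $1<p<2$ and $\Delta x=\sum y^\alpha$ with $y^\alpha\in K_\alpha$, then
\[
n^2=\|x\|_2^2=\sum_\alpha\langle J_\alpha y^\alpha,J_\alpha(\Delta x)\rangle\le n^{\frac12+\frac1{p'}}\sum_\alpha\|J_\alpha y^\alpha\|_p ,
\]
where $p'$ is conjugate to $p$. This is the second inequality.

For $d>4$, multiply $x$ by one new independent sign for each additional parameter. That parameter reveals its sign at time $1$, and all the other variables are measurable for it at time $0$. The new sign is measurable at time $0$ for every other parameter. All the algebras $\M_t$ then split as tensor products, and the norms computed above do not change.
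\end{proof}

\section{$\Phi$-moments and Rosenthal inequalities for independent fields}

The example in Theorem~\ref{four} uses variables $\chi_{a,b}$ that are pairwise independent but not jointly independent. For jointly independent variables, the number of parameters is unrestricted.

Let $(\A_\kappa)$ be a countable family of von Neumann algebras with separable preduals and faithful normal tracial states. Let $\A$ be their tensor product or their free product. Put $\M=\PP\ot\A$, where $\PP$ is a finite algebra of coefficients. Assign a time $\gamma(\kappa)\in\{0,\dots,N\}^d$ to each site $\kappa$. Let $\M^{(i)}_n$ be generated by $\PP$ and the algebras $\A_\kappa$ with $\gamma_i(\kappa)\le n$. For instance, the natural filtrations of an independent field on a box in $\mathbb Z^d$ have this form.

\begin{proposition}\label{fields}
These filtrations commute and are split. Hence Theorems~\ref{big} and~\ref{small} apply to them for every $d$.
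\end{proposition}

\begin{proof}
In each $\A_\kappa$, choose elements that form, together with $1$, an orthonormal basis of $L_2(\A_\kappa)$. Call them letters at the site $\kappa$. In the tensor case, a word is a product of letters at distinct sites, without regard to order. In the free case, it is a product in which consecutive letters are at distinct sites. The words, including the empty one, form an orthonormal basis of $L_2(\A)$. Each conditional expectation either fixes or annihilates a word, so the filtrations commute.

Fix $\alpha$, $s$ and $w$. Let $\Sigma_1$ and $\Sigma_0$ be the sets of sites that generate $\M_{s,N,w}$ and $\M_{s-1,N,w}$ over $\PP$. In the tensor case, consider the words on $\Sigma_1\setminus\Sigma_0$. In the free case, consider the empty word and the words on $\Sigma_1$ whose last letter is not at a site of $\Sigma_0$.

In both cases, every word on $\Sigma_1$ factors uniquely as one of these words times a word on $\Sigma_0$. They therefore form a right basis. Define the birth time of a word to be the coordinatewise maximum of $\gamma(\kappa)|_R$ over its sites, with value $0$ for the empty word. The same factorization, restricted to the sites with $\gamma(\kappa)|_R\le r$, shows that $\alpha$ is right split.
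\end{proof}

We make the result explicit for decoupled $U$-statistics. Take the tensor product of algebras $\A_{i,n}$, where $i\in[d]$ and $1\le n\le N$. For $I\subset[d]$ and $s\in\{1,\dots,N\}^I$, write $\A^I_s$ for the tensor product of the $\A_{i,s_i}$ with $i\in I$. A \emph{kernel} is a family
\[
h=(h_t),\qquad h_t\in L_2\big(\PP\ot\A^{[d]}_t\big).
\]
It is \emph{canonical} if $h_t$ is annihilated by the trace of each of the $d$ factors $\A_{i,t_i}$.

Given $\alpha$, choose orthonormal bases $(\xi_{s,k})_k$ of $L_2(\A^C_s)$ and $(\eta_{r,l})_l$ of $L_2(\A^R_r)$, and expand
\[
h_{s,r,w}=\sum_{k,l}h_w(s,k;r,l)\otimes\xi_{s,k}\otimes\eta_{r,l},\qquad h_w(s,k;r,l)\in L_2(\PP\ot\A^D_w).
\]
Put
\[
\m_\alpha(h)=\sum_w\m\Big(\big[h_w(s,k;r,l)\big]_{(s,k),(r,l)}\Big).
\]
When the $\A_{i,n}$ are commutative, this matrix is the integral operator with kernel $h$ from the variables in $R$ to the variables in $C$, with the variables in $D$ held fixed.

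\begin{corollary}\label{U}
Let $h$ be a canonical kernel. If $2<p_\Phi\le q_\Phi<\infty$ and all $h_t$ belong to $L_\Phi$, then
\[
\tau\Big[\Phi\Big(\Big|\sum_th_t\Big|\Big)\Big]\simeq\max_\alpha\m_\alpha(h).
\]
If $1<p_\Phi\le q_\Phi<2$, then
\[
\tau\Big[\Phi\Big(\Big|\sum_th_t\Big|\Big)\Big]\simeq\inf\sum_\alpha\m_\alpha(h^\alpha),
\]
where the infimum is over all decompositions $h=\sum_\alpha h^\alpha$ into canonical kernels.
\end{corollary}

\begin{proof}
Give the site $(i,n)$ the time whose $i$-th coordinate is $n$ and whose other coordinates are $0$. Then $x=\sum_th_t$ is centered and $\Delta x=h$. The $\xi_{s,k}$ form a right basis with all birth times equal to zero, and the $\eta_{r,l}$ form a left basis. By Lemma~\ref{formula}, we have $K_\alpha=\HH$, and $\m(J_\alpha h)=\m_\alpha(h)$ for every kernel. The first assertion is now Theorem~\ref{big}.

For the second assertion, we must convert a decomposition $h=\sum y^\alpha$ into adapted families into one into canonical kernels. Apply to $y^\alpha_t$ the conditional expectation onto $\PP\ot\A^{[d]}_t$. On the block $w$ of $J_\alpha y^\alpha$, this acts entrywise as the single conditional expectation onto $\PP\ot\A^D_w$. It does not increase the moment.

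Next subtract the mean in each of the $d$ variables. Use tensor product bases containing $1$ in every factor. For a variable in $C$ or $R$, the subtraction deletes rows or columns. For a variable in $D$, it applies the identity minus a conditional expectation to each block. The moments grow by at most a constant factor. None of these operations changes $h$, so the result follows from Theorem~\ref{small}.
\end{proof}

For power functions, Corollary~\ref{U} can also be reached by iterating the inequalities of \cite{JX2}; compare \cite{MW,BLNV}. That iteration works because all birth times are zero. This is no longer so for a field indexed by a box in $\mathbb Z^d$, for free variables, or for general commuting filtrations.

\begin{remark}
None of the $3^d$ terms can be dropped from Theorem~\ref{big} when $\Phi(t)=t^p$. For $d=1$, each of the three terms can exceed the other two by an arbitrarily large factor. The examples are $\sum\varepsilon_ne_{n,1}$, its adjoint, and a single symmetric variable with small support. For a tensor product of $d$ such martingales, $\|J_\alpha(\Delta x)\|_p$ is the product of the corresponding one-parameter norms.
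\end{remark}

\section{Concluding remarks}

The splitting condition enters the proof of Theorem~\ref{big} only in Steps~2 and~3 of Proposition~\ref{key}. Step~1 holds for any bases. Consequently, Theorem~\ref{big} is true for \emph{any} number of commuting filtrations, provided that for each partition which is not split we replace $J_\alpha(\Delta x)$ by the matrix
\[
\sum_{s,r,w}e_{s,r}\otimes e_{w,w}\otimes u_{s,w}(\Delta_{(s,r,w)}x),
\]
which is conditioned on one side only. Such a replacement is needed only when $|C|\ge2$ and $|R|\ge2$. Theorem~\ref{four} shows that conditioning these terms on the second side can lose a power of the dimension.

Our constants do not depend on $N$ or on $\tau(1)$. If $\tau$ is only semifinite on $\M_{(0,\dots,0)}$, the results therefore apply uniformly to all corners $e\M e$, where $e\in\M_{(0,\dots,0)}$ is a projection of finite trace.

We have not been able to treat the endpoint $p=1$. Proposition~\ref{projection} uses the Stein inequality and triangular truncations, and both fail there. In one parameter, the endpoint is handled by the Davis decomposition \cite{RWX} and by $K$-closedness results \cite{Ra,Mo}. The decompositions constructed there need not preserve adaptedness to a second filtration.

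\begin{problem}
Let $A_p$ be the space of families $(y_{m,n})$ adapted to two commuting filtrations, with the norm $\|(\sum|y_{m,n}|^2)^{1/2}\|_p$. Is $(A_1,A_2)$ $K$-closed in the corresponding couple of column spaces?
\end{problem}

The question raised in \cite{RW} about the range of the indices also has a counterpart here.

\begin{problem}
For split filtrations, does the upper estimate \eqref{upper} hold whenever $1<p_\Phi\le q_\Phi<\infty$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AP} C. Anantharaman and S. Popa, \emph{An introduction to $\mathrm{II}_1$ factors}, book manuscript.

\bibitem{BLNV} A. S. Bandeira, K. Lucca, P. Nizi\'c-Nikolac and R. van Handel, \emph{Matrix chaos inequalities and chaos of combinatorial type}, Proc. 57th ACM Symposium on Theory of Computing, 2025.

\bibitem{BC} T. N. Bekjan and Z. Chen, \emph{Interpolation and $\Phi$-moment inequalities of noncommutative martingales}, Probab. Theory Related Fields \textbf{152} (2012), 179--206.

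\bibitem{Bu} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{CGP} J. M. Conde-Alonso, A. M. Gonz\'alez-P\'erez and J. Parcet, \emph{Noncommutative strong maximals and almost uniform convergence in several directions}, Forum Math. Sigma \textbf{8} (2020), e57.

\bibitem{DR} S. Dirksen and \'E. Ricard, \emph{Some remarks on noncommutative Khintchine inequalities}, Bull. Lond. Math. Soc. \textbf{45} (2013), 618--624.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{GLZ} E. Gin\'e, R. Lata{\l}a and J. Zinn, \emph{Exponential and moment inequalities for $U$-statistics}, High Dimensional Probability II, Birkh\"auser, 2000, 13--38.

\bibitem{HP} U. Haagerup and G. Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. \textbf{71} (1993), 889--925.

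\bibitem{JOWZ} Y. Jiao, A. Os\k{e}kowski, L. Wu and Y. Zuo, \emph{Best constants in noncommutative Burkholder inequalities}, arXiv:2609.30600.

\bibitem{Ju} M. Junge, \emph{Doob's inequality for non-commutative martingales}, J. Reine Angew. Math. \textbf{549} (2002), 149--190.

\bibitem{JPX} M. Junge, J. Parcet and Q. Xu, \emph{Rosenthal type inequalities for free chaos}, Ann. Probab. \textbf{35} (2007), 1374--1437.

\bibitem{JX} M. Junge and Q. Xu, \emph{Noncommutative Burkholder/Rosenthal inequalities}, Ann. Probab. \textbf{31} (2003), 948--995.

\bibitem{JX2} M. Junge and Q. Xu, \emph{Noncommutative Burkholder/Rosenthal inequalities. II. Applications}, Israel J. Math. \textbf{167} (2008), 227--282.

\bibitem{MW} S. Minsker and X. Wei, \emph{Moment inequalities for matrix-valued $U$-statistics of order 2}, Electron. J. Probab. \textbf{24} (2019), paper 133.

\bibitem{Mo} H. Moyart, \emph{$K$-closedness results in noncommutative Lebesgue spaces with filtrations}, arXiv:2407.12335.

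\bibitem{PP} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 57--106.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative martingale inequalities}, Comm. Math. Phys. \textbf{189} (1997), 667--698.

\bibitem{PX2} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003, 1459--1517.

\bibitem{Ra} N. Randrianantoanina, \emph{P. Jones' interpolation theorem for noncommutative martingale Hardy spaces}, Trans. Amer. Math. Soc. \textbf{376} (2023), 2089--2124.

\bibitem{RW} N. Randrianantoanina and L. Wu, \emph{Noncommutative Burkholder/Rosenthal inequalities associated with convex functions}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{53} (2017), 1575--1605.

\bibitem{RWX} N. Randrianantoanina, L. Wu and Q. Xu, \emph{Noncommutative Davis type decompositions and applications}, J. Lond. Math. Soc. \textbf{99} (2019), 97--126.

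\bibitem{Ros} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem{We} F. Weisz, \emph{Martingale Hardy spaces and their applications in Fourier analysis}, Lecture Notes in Math. 1568, Springer, 1994.

\end{thebibliography}

\end{document}
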